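# A sharp and concrete form of the Gould–Stokes equivalence for constellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gould and Stokes proved that constellations with range are equivalent to IS-categories. We extend their equivalence to the largest classes for which it can hold. We then identify the resulting categories: they are exactly the full categories of subalgebras of an algebra with two unary operations, with inclusions as insertions. Regular IS-categories correspond to families of subalgebras closed under images. This proves a strong form of the Gould–Stokes representation conjecture, and we answer their other two questions negatively. Finally, we determine when a finite representation exists. For constellations with $N$ elements, the worst-case size of a smallest finite representation is $2^{2^{N^{1+o(1)}}}$.

## 1. Introduction

Maps are written on the right and composed from left to right. All structures are sets. Theorem A applies to large structures by passing to a larger universe.

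### 1.1 Definitions

We follow [1, 2]. A *constellation* is a set $Q$ with a partial product such that:

- (Q1) if $x\cdot(y\cdot z)$ exists, then $(x\cdot y)\cdot z$ exists and equals it;
- (Q2) if $x\cdot y$ and $y\cdot z$ exist, then so does $x\cdot(y\cdot z)$;
- (Q3) for each $x$ there is a unique right identity $D(x)$ with $D(x)\cdot x=x$.

The right identities are called *projections*, and they form a set $E$. The product $s\cdot t$ exists if and only if $s\cdot D(t)$ does, and then $D(s\cdot t)=D(s)$. For projections, write $e\le f$ if $e\cdot f$ exists. We call $Q$ *normal* if this quasiorder is a partial order.

A *radiant* is a map preserving $D$ and all existing products. An *embedding* is an injective radiant that also reflects the existence of products.

Put $\operatorname{Cod}(s)=\{e\in E: s\cdot e\text{ exists}\}$. A normal constellation *has range* if each $\operatorname{Cod}(s)$ has a least element $R(s)$, and $R(s\cdot t)=R(R(s)\cdot t)$ whenever $s\cdot t$ exists. In that case $s\cdot t$ exists exactly when $R(s)\le D(t)$. It is *left cancellative* if $s\cdot t=s\cdot u$ implies $R(s)\cdot t=R(s)\cdot u$. A *range embedding* is an embedding that preserves $R$.

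The basic example is the constellation $\mathcal C_X$ of partial functions on a set $X$. Here $s\cdot t$ is the composite, defined when $\operatorname{im}s\subseteq\operatorname{dom}t$. It has range and is left cancellative.

An *I-category* is a category with a subcategory of *insertions* which is a partial order on all the objects, such that $a$ is an insertion whenever $i$ and $ai$ are. An *I-functor* is a functor preserving insertions. Isomorphisms of I-categories are required to match the insertions.

An *IS-category* is an I-category with a further subcategory $\mathcal S$, containing all identities, such that every arrow is uniquely an $\mathcal S$-arrow followed by an insertion. It is *regular* if $\mathcal S$ consists of epimorphisms.

The *canonical extension* $C(Q)$ has object set $E$ and arrows $(s,e):D(s)\to e$ for $e\in\operatorname{Cod}(s)$. Composition is
$$(s,D(t))\,(t,f)=(s\cdot t,f).$$
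For normal $Q$ it is an I-category, with insertions $(e,f)$ for $e\le f$. A radiant $\rho$ induces the I-functor $C(\rho):(s,e)\mapsto(s\rho,e\rho)$.

### 1.2 Previous results

The main theorem of Gould and Stokes [2, §9] says that $C$ is an equivalence from constellations with range to IS-categories. The morphisms are the $R$-preserving radiants and the $\mathcal S$-preserving I-functors. Left cancellative constellations correspond to regular IS-categories. They leave three questions open [2, §§7, 10].

1. Does every left cancellative constellation with range have a range embedding in some $\mathcal C_X$? They suggest this as a conjecture.
2. Is every I-category an IS-category with the same insertions?
3. Is every I-category isomorphic to some $C(Q)$?

I know of no previous answer to these questions. The closest results are the following.

- Every normal constellation embeds in some $\mathcal C_X$, but that embedding need not preserve ranges [1]. The same paper gives an equivalence in which a congruence on the category is supplied as extra data. A later paper represents D-inverse constellations by partial bijections [3], which is a special case of Question 1.
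- Schein's theorem represents semigroups with domain and range by partial functions (see [4]). Cockett, Guo and Hofstra extended it to range categories [5]. These structures have meets and inverse images of projections, which constellations lack.
- Finite representable semigroups with domain and range have finite representations [6]. With intersection added, a base of size $N^{N^{O(\sqrt N)}}$ suffices for an $N$-element algebra [7].
- Every small category embeds fully into algebras with two unary operations [8]. Full embeddings that also control surjections were studied by Makkai [9], Platt [10] and Barr [11], in settings without designated inclusions.

### 1.3 New results

Call a normal constellation *connected* if every poset $\operatorname{Cod}(s)$ is nonempty and connected.

In an I-category, let $\sim$ be the equivalence relation on arrows generated by $a\sim ai$ for insertions $i$. Call the category *coherent* if $\sim$-equivalent arrows with the same codomain are equal.

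**Theorem A (the maximal equivalence).**

1. $C$ is an equivalence from connected constellations and radiants to coherent I-categories and I-functors. It restricts to the Gould–Stokes equivalence.
2. An I-category is isomorphic to some $C(Q)$ if and only if it is coherent.
3. A normal constellation $Q$ is connected if and only if $C:\operatorname{Hom}(Q,P)\to\operatorname{Hom}(C(Q),C(P))$ is bijective for every constellation $P$ with range.
4. There are finite non-coherent I-categories. No first-order sentence defines coherence, even among finite I-categories.

Parts 2 and 3 show that neither side of the equivalence can be enlarged. Part 4 answers Questions 2 and 3 negatively.

The main work is to make the equivalence concrete. For an algebra $A$ and a set $\mathcal B$ of subalgebras, let $H(\mathcal B,A)\subseteq\mathcal C_A$ consist of **all** homomorphisms $B\to A$ with $B\in\mathcal B$. A *full representation* of $Q$ in $A$ is an isomorphism $Q\to H(\mathcal B,A)$.

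For a possibly empty word $w=w_1\dots w_k$ over $Q$, put $t\cdot w=(\cdots(t\cdot w_1)\cdots)\cdot w_k$. Write $s\preceq t$ if, whenever $t\cdot w$ and $t\cdot w'$ exist and are equal, $s\cdot w$ and $s\cdot w'$ also exist and are equal.

Under any embedding in $\mathcal C_X$, the inclusion $\operatorname{im}s\subseteq\operatorname{im}t$ forces $s\preceq t$. We show that one representation realises all the inclusions that this condition allows.

**Theorem B (full representation).** Every normal constellation has a full representation, in an algebra with two unary operations, in which
$$\operatorname{im}s\subseteq\operatorname{im}t\iff s\preceq t.$$
If the constellation has range and is left cancellative, this representation preserves $R$.

In particular, Question 1 has a positive answer.

For $Q$ with range, form a digraph on $E$ with an arc $D(s)\to R(s)$ for each $s$, and a *strict* arc $f\to e$ whenever $e<f$. Call $Q$ *acyclic* if no directed cycle contains a strict arc.

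**Theorem C (finite representation).** For a finite constellation $Q$ with range, the following are equivalent:

1. $Q$ has a range embedding in $\mathcal C_X$ with $X$ finite;
2. $Q$ has an $R$-preserving full representation in a finite algebra with two unary operations;
3. $Q$ is left cancellative and acyclic.

Finite representability is therefore decidable in polynomial time. The representations themselves can be very large. Let $\beta(N)$ be the least $b$ such that every $Q$ satisfying these conditions with $|Q|\le N$ has a range embedding in $\mathcal C_X$ with $|X|\le b$.

**Theorem D (size).** There is $c>0$ such that, for all large $N$,
$$2^{2^{cN/\log N}}\le\beta(N)\le N^{3^N}.$$

The category $C(H(\mathcal B,A))$ is the full category of algebras on $\mathcal B$, with the inclusion maps as insertions. Call $\mathcal B$ *image-closed* if it contains the image of every homomorphism between its members. This category is then a regular IS-category, with $\mathcal S$ the surjective homomorphisms. Theorems A–C thus give the following.

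**Corollary.** Up to isomorphism:

- the coherent I-categories are exactly the full categories on sets of subalgebras of an algebra with two unary operations;
- the regular IS-categories are exactly those on image-closed sets;
- for a regular IS-category, the algebra can be chosen finite exactly when the corresponding constellation is finite and acyclic.

## 2. Actions of a constellation

Let $Q$ be normal. A *$Q$-set* is a set $X$ with a partial action $x\cdot s$ such that:

- (A1) $x\cdot s$ is defined if and only if $x\cdot D(s)$ is, and then $x\cdot D(s)=x$;
- (A2) if $x\cdot s$ and $s\cdot t$ are defined, then $(x\cdot s)\cdot t$ is defined and equals $x\cdot(s\cdot t)$.

Write $\rho_s$ for the partial map $x\mapsto x\cdot s$, and $X_e$ for the domain of $\rho_e$. The axioms say exactly that $s\mapsto\rho_s$ is a radiant $Q\to\mathcal C_X$.

A *morphism* $\varphi$ of $Q$-sets is a map such that, whenever $x\cdot s$ is defined, $(x\varphi)\cdot s$ is defined and equals $(x\cdot s)\varphi$. A *sub-$Q$-set* is a subset closed under the action, with the inherited action.

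The set $Q$ is itself a $Q$-set under multiplication. It is the disjoint union of the sub-$Q$-sets
$$F_e=\{u\in Q:D(u)=e\}.$$
For each $x\in X_e$, the map $u\mapsto x\cdot u$ is a morphism $F_e\to X$ sending $e$ to $x$.

Let $\langle t\rangle\subseteq F_{D(t)}$ be the sub-$Q$-set of all existing products $t\cdot w$. By definition, $s\preceq t$ if and only if some morphism $\langle t\rangle\to\langle s\rangle$ sends $t$ to $s$.

**Lemma 1.** If $X$ contains $Q$ as a sub-$Q$-set, then $s\mapsto\rho_s$ is an embedding.

*Proof.* This is the Cayley argument of [1]. We have $s=D(s)\rho_s\in\operatorname{im}\rho_s$. So if $\rho_s\cdot\rho_t$ exists, then $s\cdot t$ exists. If $\rho_s=\rho_t$, comparing domains gives $D(s)\le D(t)\le D(s)$. Hence $D(s)=D(t)$, and evaluation at this point gives $s=t$. ∎

**Lemma 2.** If $Q$ has range and is left cancellative, then $s\preceq R(s)\preceq s$ for all $s$.

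*Proof.* For $u\in F_{R(s)}$ we have $R(s\cdot u)=R(R(s)\cdot u)=R(u)$. Thus $(s\cdot u)\cdot v$ exists if and only if $u\cdot v$ does, and it then equals $s\cdot(u\cdot v)$.

It follows that $u\mapsto s\cdot u$ is a morphism from $F_{R(s)}=\langle R(s)\rangle$ onto $\langle s\rangle$ which reflects definedness. It is injective by left cancellativity. So it is an isomorphism, and it sends $R(s)$ to $s$. ∎

**Lemma 3 (attaching).** Let $Z$ be a sub-$Q$-set of a $Q$-set $F$, and let $\theta:Z\to X$ be a morphism. Put $X'=X\sqcup(F\setminus Z)$. Let $\pi:F\to X'$ be $\theta$ on $Z$ and the identity elsewhere.

Then $X'$ has a $Q$-set structure for which $X$ is a sub-$Q$-set and $\pi$ is a morphism. Any morphisms $\varphi:X\to Y$ and $\psi:F\to Y$ with $\theta\varphi=\psi|_Z$ combine to a morphism $X'\to Y$.

*Proof.* Keep the action on $X$. Let $s$ act on $u\in F\setminus Z$ exactly when it does so in $F$, with value $(u\cdot s)\pi$. Then $\pi$ is a morphism, because $Z$ is closed under the action and $\theta$ is a morphism.

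Axiom (A1) is immediate. Axiom (A2) at a new point follows by applying $\pi$ to (A2) in $F$. The combined map $\chi$ satisfies $\chi|_X=\varphi$ and $\pi\chi=\psi$, so it respects the action at old and new points alike. ∎

We call this *attaching $F$ along $\theta$*. Any family of attachments to $X$ can be made simultaneously. Attaching never changes which elements of $Q$ act on an old point.

## 3. Proof of Theorem A

In $C(Q)$ we have $(s,e)(e,f)=(s,f)$. Therefore
$$(s,e)\sim(t,f)\iff s=t\text{ and }e,f\text{ lie in the same component of }\operatorname{Cod}(s).\tag{1}$$
In particular, $C(Q)$ is always coherent.

**Full faithfulness.** Let $Q$ be connected, let $P$ be normal, and let $G:C(Q)\to C(P)$ be an I-functor. Since $G$ preserves $\sim$, (1) shows that the first coordinate of $(s,e)G$ is independent of $e\in\operatorname{Cod}(s)$. Call it $s\rho$.

Preservation of identities and domains gives $e\rho=eG$ and $D(s\rho)=D(s)\rho$. If $s\cdot t$ exists, choose $f\in\operatorname{Cod}(t)$ and apply $G$ to $(s,D(t))(t,f)=(s\cdot t,f)$. This gives $s\rho\cdot t\rho=(s\cdot t)\rho$.

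So $\rho$ is a radiant with $C(\rho)=G$. It is unique because every $\operatorname{Cod}(s)$ is nonempty.

**Essential surjectivity.** Let $\mathcal K$ be coherent, and let $Q$ be its set of $\sim$-classes. Equivalent arrows have the same domain. Define $[a]\cdot[b]$ exactly when some $a'\sim a$ has codomain $\operatorname{dom}b$, and then put
$$[a]\cdot[b]=[a'b].$$
Coherence makes $a'$ unique, and $b\sim b'$ implies $a'b\sim a'b'$. So the product is well defined.

Suppose $y\cdot z$ exists, and choose composable $b\in y$ and $c\in z$. Each of $x\cdot y$ and $x\cdot(y\cdot z)$ exists exactly when some $a\in x$ is composable with $b$. Both triple products then equal $[abc]$. This proves (Q1) and (Q2).

Each $[1_e]$ is a right identity. Conversely, if $[b]$ is a right identity and $e=\operatorname{dom}b$, then $[1_e]=[1_e]\cdot[b]=[b]$. As $\sim$ preserves domains, (Q3) holds with $D[a]=[1_{\operatorname{dom}a}]$.

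For an insertion $i$, the arrow $a$ is an insertion if and only if $ai$ is. So $[1_e]$ consists exactly of the insertions with domain $e$. The order on projections is therefore the insertion order, and $Q$ is normal.

The set $\operatorname{Cod}[a]$ corresponds to the set of codomains of members of $[a]$. It is nonempty, and it is connected by the definition of $\sim$. Finally,
$$a\mapsto([a],[1_{\operatorname{cod}a}])$$
is a functor $\mathcal K\to C(Q)$ that matches the insertions. It is surjective by construction and injective by coherence. This proves the equivalence in part 1, and also part 2.

**Restriction to constellations with range.** A constellation with range is connected. An IS-category is coherent, because the $\mathcal S$-factor is constant on $\sim$-classes and, together with the codomain, determines the arrow.

If $Q$ has range, then $C(Q)$ is an IS-category with $\mathcal S=\{(s,R(s)):s\in Q\}$ [2, §7]. Conversely, suppose $Q$ is connected and $C(Q)$ is an IS-category. By (1), all arrows $(s,e)$ with a given $s$ have the same $\mathcal S$-factor, say $(s,R(s))$. Then $R(s)=\min\operatorname{Cod}(s)$, and these factors make up $\mathcal S$.

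Composing the $\mathcal S$-arrows belonging to $s$ and $R(s)\cdot t$ gives $R(s\cdot t)=R(R(s)\cdot t)$. So $Q$ has range. Lastly, $C(\rho)$ preserves $\mathcal S$ exactly when $\rho$ preserves $R$. This completes part 1.

**Part 3.** One direction was proved above. Suppose $Q$ is not connected. There are two cases.

Suppose first that $e,f$ lie in different components of some $\operatorname{Cod}(s)$. Choose an isomorphism $C(Q)\cong C(Q')$ with $Q'$ connected. By (1), the images of $(s,e)$ and $(s,f)$ have different first coordinates. This remains true after applying the embedding $Q'\to\mathcal C_{Q'}$ of Lemma 1. The resulting I-functor $C(Q)\to C(\mathcal C_{Q'})$ is not induced by a radiant.

Suppose instead that $J=\{s:\operatorname{Cod}(s)=\varnothing\}$ is nonempty. On $X=Q\sqcup\{\infty\}$ consider two actions, neither defined at $\infty$. The first is multiplication. The second is multiplication with every value in $J$ replaced by $\infty$. Both satisfy (A1) and (A2), because nothing acts on an element of $J$.

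The two actions agree for every $t\notin J$, since $\operatorname{Cod}(t)\subseteq\operatorname{Cod}(x\cdot t)$. For $s\in J$ they differ at the point $D(s)$. So two different radiants $Q\to\mathcal C_X$ induce the same I-functor.

**Part 4.** For $n\ge3$, take objects $o$ and $p_i,q_i$ for $i\in\mathbb Z_n$. The proper insertions are $p_i\to q_i$ and $p_{i+1}\to q_i$. For each $z\ne o$ add two arrows $o\to z$, labelled $0$ and $1$.

In $\mathcal K_n^+$, composition with an insertion preserves labels. In $\mathcal K_n^-$ the same holds, except that $p_0\to q_0$ exchanges them. No two proper insertions are composable, so both are categories, and they are clearly I-categories.

The category $\mathcal K_n^+$ is coherent, since $\sim$ preserves labels. The category $\mathcal K_n^-$ is not, since going once round the cycle relates the two arrows $o\to p_0$.

Take the ultraproducts of the two sequences over the same nonprincipal ultrafilter. They have the same poset of objects. By Łoś's theorem, its comparability graph has no cycles. Also, in both ultraproducts the only non-insertions are two arrows $o\to z$ for each $z\neq o$, and insertions act bijectively on these pairs.

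Over a forest the pairs can be labelled so that every insertion preserves labels. Hence the two ultraproducts are isomorphic. No sentence can therefore hold in all $\mathcal K_n^+$ and fail in all $\mathcal K_n^-$. ∎

## 4. Proof of Theorem B

Call a $Q$-set $X$ *divisible* if, for every $t\in Q$, every morphism $\langle t\rangle\to X$ extends to $F_{D(t)}$. Call $X$ *rich* if it contains $Q$ as a sub-$Q$-set and:

- (R1) $X$ is divisible;
- (R2) for all $e\in E$ and $x\in X_e$, some endomorphism of $X$ sends $e$ to $x$;
- (R3) for each $e\in E$, some endomorphism of $X$ has fixed-point set exactly $F_e$.

Adjoining preimages is the idea behind Schein's representation [4]. Using endomorphisms to obtain fullness is in the spirit of Barr's embedding theorem [11].

**Lemma 4.** Let $X$ be rich, and regard it as a unary algebra whose operations are its $Q$-set endomorphisms. Then $s\mapsto\rho_s$ is a full representation with $\mathcal B=\{X_e:e\in E\}$. Moreover, $\operatorname{im}\rho_s\subseteq\operatorname{im}\rho_t$ if and only if $s\preceq t$.

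*Proof.* By the definition of a morphism, each $X_e$ is a subalgebra and each $\rho_s$ is a homomorphism. Lemma 1 shows that we have an embedding.

Let $h:X_e\to X$ be a homomorphism, and put $s=eh$. If $\varphi$ is as in (R3), then $s\varphi=e\varphi h=s$. Hence $s\in F_e$. Given $x\in X_e$, use (R2) to choose an endomorphism $\psi$ with $e\psi=x$. Then
$$xh=e\psi h=eh\psi=(e\cdot s)\psi=x\cdot s.$$
So $h=\rho_s$, and the representation is full.

Now let $s\preceq t$ and $x\in X_{D(s)}$. Compose the morphism $\langle t\rangle\to\langle s\rangle$ with $u\mapsto x\cdot u$, and extend the result to $\theta:F_{D(t)}\to X$ by (R1). Then
$$(D(t)\theta)\cdot t=t\theta=x\cdot s.$$
So $\operatorname{im}\rho_s\subseteq\operatorname{im}\rho_t$. The converse holds for every embedding. ∎

**Lemma 5.** Every normal constellation $Q$ has a rich $Q$-set.

*Proof.* Fix $e\in E$ and put $Y^0=F_e$. Obtain $Y^{n+1}$ from $Y^n$ by attaching a copy of $F_{D(t)}$ along every morphism $\langle t\rangle\to Y^n$, for every $t\in Q$. Let $Y(e)=\bigcup_nY^n$.

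The image of a morphism $\theta$ from $\langle t\rangle$ lies in any sub-$Q$-set containing $t\theta$. Hence $Y(e)$ is divisible. For the same reason, any union of divisible sub-$Q$-sets is divisible.

Every morphism from $F_e$ to a divisible $Q$-set extends to $Y(e)$. Indeed, at each stage divisibility supplies an extension over each attached copy, and Lemma 3 combines these.

Let $Z(e)$ consist of two copies of $Y(e)$ glued along $F_e$. Exchanging the copies is an automorphism $\sigma_e$ with fixed-point set $F_e$. Put
$$X=\bigsqcup_{e\in E}Z(e)\times\{0,1\},$$
with $Q$ acting on the first coordinate, and identify $Q$ with $\bigsqcup_e F_e\times\{0\}$.

The $Q$-set $X$ is a union of copies of the $Y(e)$, so (R1) holds.

For (R2), extend the morphism $u\mapsto x\cdot u$ from $F_e$ to $Y(e)$. Use this extension on both halves of $Z(e)\times\{0\}$, and use the identity elsewhere.

For (R3), send $(z,i)$ to $(z\sigma_e,0)$ if $z\in Z(e)$, and to $(z,1-i)$ otherwise. ∎

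It remains to reduce to two operations without disturbing inclusions or images. The method is that of Hedrlín and Pultr [8]. We use the theorem of Vopěnka, Pultr and Hedrlín [12] that every set carries a *rigid* binary relation, meaning one whose only endomorphism is the identity. On a finite set, a directed path is rigid.

**Lemma 6.** For each nonempty unary signature there is a nonempty set $K$, finite if the signature is finite, with the following property. For each algebra $X$ of that signature, $X\times K$ carries two unary operations, and the homomorphisms $X\times K\to Y\times K$ are exactly the maps $h\times1_K$ with $h:X\to Y$ a homomorphism.

*Proof.* Take a rigid relation $\Delta$ on a set $V$ at least as large as the signature. On $L=\Delta\sqcup V\sqcup\{0,1\}$ define operations $a,b$ as follows.

| | $(u,v)\in\Delta$ | $v\in V$ | $0$ | $1$ |
|---|---|---|---|---|
| $a$ | $u$ | $0$ | $1$ | $1$ |
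| $b$ | $v$ | $1$ | $0$ | $0$ |

An endomorphism of $L$ fixes $1$ and $0$, the unique fixed points of $a$ and $b$. It therefore preserves $V=\{z:za=0\}$ and $\Delta=\{z:za\in V\}$, and is induced by an endomorphism of $(V,\Delta)$. So it is the identity.

List the given operations, with repetitions, as $(m_k)_{k\in L}$. On $X\times L$ define $f_1,\dots,f_4$ by sending $(x,k)$ respectively to
$$(x,ka),\qquad(x,kb),\qquad(x,0),\qquad(xm_k,k).$$
A map $X\times L\to Y\times L$ commuting with $f_1$ and $f_2$ preserves second coordinates, by the rigidity of $L$. If it also commutes with $f_3$, it has the form $h\times1_L$. It then commutes with $f_4$ exactly when $h$ is a homomorphism.

Finally, on $(X\times L)\times\mathbb Z_5$ take the two operations
$$(z,i)\mapsto(z,i+1),\qquad(z,i)\mapsto(zf_i,0),$$
where $f_0$ is the identity. The fixed points of the second operation are the pairs $(z,0)$, so homomorphisms preserve this set. By the first operation, every homomorphism has the form $g\times1$. Such a map commutes with the second operation exactly when $g$ commutes with all the $f_i$. Take $K=L\times\mathbb Z_5$. ∎

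*Proof of Theorem B.* Apply Lemma 4 to the $Q$-set of Lemma 5. By Lemma 6, $s\mapsto\rho_s\times1_K$ is a full representation in $X\times K$, on the subalgebras $X_e\times K$. It has the same inclusions between images.

In the left cancellative case, Lemma 2 gives $\operatorname{im}\rho_s=\operatorname{im}\rho_{R(s)}=X_{R(s)}$. So $R$ is preserved. ∎

**One unary operation does not suffice.** A full representation of the group $S_3$ would give an algebra $B$ with $\operatorname{End}B\cong S_3$. A single unary operation is a central endomorphism, so it would be the identity. Then $\operatorname{End}B$ would be a full transformation monoid, which $S_3$ is not.

## 5. Proof of Theorem C and the upper bound

The implication (2)⇒(1) is trivial.

Assume (1). Left cancellativity is inherited from $\mathcal C_X$. The number $|X_e|$ weakly decreases along every arc and strictly decreases along strict arcs. Hence (3) holds.

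Acyclicity is a real restriction. The identities of $\mathbb N$ and $\mathbb N\setminus\{0\}$, together with the map $n\mapsto n-1$ on $\mathbb N\setminus\{0\}$, form a three-element left cancellative constellation with range that is not acyclic.

Now assume (3). By Lemmas 2, 4 and 6, it suffices to construct a finite rich $Q$-set. We build it rank by rank, adapting an idea of McLean and Mikulás [7].

**Ranks.** The elements $s:D(s)\to R(s)$ form a category, the *derived category* of [2, §3], in which $s\cdot t$ is the composite when $R(s)=D(t)$. Call $s$ *invertible* if it is an isomorphism there.

Let $r(e)$ be the number of vertices reachable from $e$ in the digraph of $Q$, including $e$ itself. Acyclicity gives $r(e)<r(f)$ whenever $e<f$. Also,
$$r(R(s))\le r(D(s)),\quad\text{with equality if and only if $s$ is invertible.}\tag{2}$$
Only the "only if" needs proof. Equality gives a path from $R(s)$ to $D(s)$, and by acyclicity it has no strict arcs. Composing along it gives an arrow $t:R(s)\to D(s)$. The endomorphism monoids of the derived category are finite and left cancellative, so they are groups. Thus $s\cdot t$ and $t\cdot s$ are invertible, and hence so is $s$.

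Let $G_e$ be the set of invertible elements of $F_e$, and put
$$\partial_e=F_e\setminus G_e=\{u\in F_e:r(R(u))<r(e)\}.$$
This is a sub-$Q$-set, because (2) gives $r(R(u\cdot s))=r(R(R(u)\cdot s))\le r(R(u))$.

**Construction.** Put $X^0=Q$. For $1\le n\le|E|$, obtain $X^n$ from $X^{n-1}$ as follows. For every $e$ with $r(e)=n$ and every morphism $\theta:\partial_e\to X^{n-1}$, attach **two** copies of $F_e$ along $\theta$. Let $X=X^{|E|}$, a finite $Q$-set.

Each point $x\in X$ is either an element $u\in Q$ or an attached copy of an invertible element $u$. Call $R(u)$ the *support* of $x$, and $r(R(u))$ its *rank*. Then $x\in X_f$ exactly when the support of $x$ is at most $f$. Points added at stage $n$ have rank $n$. We need two further facts.

**(a)** *If $x$ has support $e$, the points $x\cdot g$ for $g\in G_e$ are distinct, and $x\cdot g$ has support $R(g)$.*

Indeed, $x\cdot g$ is $u\cdot g$, or its copy in the same attachment as $x$. Now use left cancellativity and $R(u\cdot g)=R(g)$.

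**(b)** *For every morphism $\theta:\partial_e\to X$, there are two distinct points $y\in X_e$ such that $y\cdot u=u\theta$ for all $u\in\partial_e$.*

Indeed, $u\theta\in X_{R(u)}$ has rank less than $r(e)$. So $\theta$ maps into $X^{r(e)-1}$, and the two copies of $e$ attached along $\theta$ have the required property.

**Lemma 7.** Every morphism $\varphi:Z\to X$ from a sub-$Q$-set $Z\subseteq X$ extends to an endomorphism of $X$ with no fixed point outside $Z$.

*Proof.* If $Z\ne X$, choose $x\notin Z$ of least rank, and let $e$ be its support. For $u\in\partial_e$, the point $x\cdot u\in X_{R(u)}$ has smaller rank, so it lies in $Z$. By (b), choose $y\in X_e$ with $y\ne x$ and
$$y\cdot u=(x\cdot u)\varphi\qquad(u\in\partial_e).$$

The points $x\cdot g$ for $g\in G_e$ are distinct by (a). They lie outside $Z$, since $(x\cdot g)\cdot g^{-1}=x$. We may therefore define $(x\cdot g)\varphi=y\cdot g$. Now $(x\cdot v)\varphi=y\cdot v$ for all $v\in F_e$.

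If $(x\cdot g)\cdot s$ is defined, then $g\cdot s$ exists by (a), and
$$((x\cdot g)\cdot s)\varphi=(x\cdot(g\cdot s))\varphi=y\cdot(g\cdot s)=(y\cdot g)\cdot s.$$
So $Z\cup x\cdot F_e$ is a larger sub-$Q$-set, and the extended map is a morphism on it. It has no new fixed point, since $y\cdot g=x\cdot g$ would give $y=x$. Repeat until the domain is $X$. ∎

Apply Lemma 7 to morphisms $\langle t\rangle\to X$, to morphisms $F_e\to X$, and to the inclusion $F_e\to X$. This gives (R1), (R2) and (R3) respectively. So $X$ is rich, and Theorem C is proved. ∎

**The upper bound in Theorem D.** By Lemmas 2 and 4, the action on $X$ is a range embedding. The case $|Q|\le1$ is trivial, so let $N=|Q|\ge2$. Put $m_n=\sum_{r(e)=n}|F_e|$, so that $\sum_n m_n=N$.

Write $x=|X^{n-1}|\ge N$ and $m=m_n$. If $m=0$, stage $n$ adds nothing. Otherwise, for each $e$ with $r(e)=n$ there are at most $x^{m-1}$ maps $\partial_e\to X^{n-1}$. Since $m\le x$,
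$$|X^n|\le x+2mx^{m-1}\le3x^m\le x^{m+2}\le x^{3^m}.$$
Multiplying the exponents over all stages gives $|X|\le N^{3^N}$. ∎

## 6. The lower bound in Theorem D

For $n\ge2$ we construct a finitely representable constellation $Q_n$ with $O(n\log n)$ elements, every range embedding of which needs at least $2^{2^{n-1}}$ points. Taking $n$ to be a small constant multiple of $N/\log N$ then proves the bound.

The idea is that preservation of ranges forces every representation to simulate a register machine that builds binary trees.

### 6.1 The machine

Put $U_0=\{0,1\}$. For $1\le k\le n$, put
$$V_k=U_{k-1}\times U_{k-1},\qquad U_k=V_k\sqcup\{*_k\},$$
and let $p_k,q_k:V_k\to U_{k-1}$ be the two coordinate maps. The extra point $*_k$ prevents products such as $p_{k+1}\cdot p_k$ from existing, which keeps $Q_n$ small.

Let $W=\prod_{k=0}^nU_k^5$, with coordinate maps $w_{k,j}:W\to U_k$ for $1\le j\le5$. We call $(k,j)$ a *register* at *level* $k$. The group $A_5^{n+1}$ acts on $W$ by permuting the registers within each level.

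This group has a generating set $\Sigma$ of size $O(\log n)$, by the commutator trick familiar from Barrington's theorem [13]. To see this, for $J\subseteq\{0,\dots,n\}$ let $H_J$ be the diagonal copy of $A_5$ supported on $J$. Since $A_5$ is perfect,
$$[H_J,H_{J'}]=H_{J\cap J'}.$$
Consider the $2\lceil\log_2(n+1)\rceil$ sets $J$ obtained by prescribing one binary digit. Every singleton is an intersection of such sets, so the corresponding groups $H_J$ generate $A_5^{n+1}$. Let $\Sigma$ consist of two generators for each of them.

A *move* is either an element of $\Sigma$ or the *pairing map* $\kappa:W\to W$. The pairing map overwrites each register $(k,1)$, for $k\ge1$, with the pair formed from registers $(k-1,2)$ and $(k-1,3)$. It leaves all other registers unchanged. Let $W'=\operatorname{im}\kappa$.

### 6.2 The constellation

For each move $\mu$, take a new set $T_\mu$ and a bijection $a_\mu:T_\mu\to W$, and put $b_\mu=a_\mu\mu$. Regard the sets $U_k$, $W$ and $T_\mu$ as pairwise disjoint. Let
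$$\Gamma=\{1_W,1_{W'}\}\cup\{a_\mu,b_\mu:\mu\text{ a move}\}.$$
Let $Q_n$ consist of the following partial functions on the union of these sets:

- the identities of all the $U_k$, $V_k$ and $T_\mu$;
- all the $p_k$ and $q_k$;
- all $\gamma$ and all $\gamma w_{k,j}$, for $\gamma\in\Gamma$.

There are $O(n\log n)$ of them.

Each $\gamma\in\Gamma$ has image $W$ or $W'$. The image of $\gamma w_{k,j}$ is $V_k$ if $\operatorname{im}\gamma=W'$, $k\ge1$ and $j=1$. Otherwise it is $U_k$. So $Q_n$ is closed under $D$ and $R$.

To check closure under products, suppose $s\cdot t$ exists and $t$ is not an identity.

- If $\operatorname{dom}t=T_\mu$, then $s=1_{T_\mu}$ and the product is $t$.
- If $\operatorname{dom}t$ is $W$ or $W'$, then $s\in\Gamma$ and the product is some $sw_{k,j}$.
- If $\operatorname{dom}t=V_k$, then either $s=1_{V_k}$, or $s=\gamma w_{k,1}$ with $\operatorname{im}\gamma=W'$. In the latter case the product is $\gamma w_{k-1,2}$ or $\gamma w_{k-1,3}$.

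Hence $Q_n$ is a constellation with range, represented on a finite set.

### 6.3 Every representation is large

Let $s\mapsto\hat s$ be any range embedding $Q_n\to\mathcal C_Y$. Call a point of $\operatorname{dom}\widehat{1_W}$ a *state*. The value of register $(k,j)$ in a state $y$ is $y\hat w_{k,j}$.

Every move $\mu$ can be performed from every state $y$. Indeed, since $R(a_\mu)=1_W$, there is $z$ with $z\hat a_\mu=y$, and then $y'=z\hat b_\mu$ is a state.

If $\mu\in\Sigma$, the equations $b_\mu\cdot w_{k,j}=a_\mu\cdot w_{k,j'}$ of $Q_n$ show that the register values of $y'$ are those of $y$, permuted by $\mu$. Sequences of such moves therefore realise every element of $A_5^{n+1}$.

If $\mu=\kappa$, then for $k\ge1$ we have
$$(b_\kappa\cdot w_{k,1})\cdot p_k=a_\kappa\cdot w_{k-1,2},\qquad (b_\kappa\cdot w_{k,1})\cdot q_k=a_\kappa\cdot w_{k-1,3}.$$
So $\hat p_k$ and $\hat q_k$ send the new value of register $(k,1)$ to the old values of registers $(k-1,2)$ and $(k-1,3)$. Every other register keeps its value, since for those registers $b_\kappa\cdot w_{k,j}=a_\kappa\cdot w_{k,j}$.

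The maps $\hat w_{0,1}$ and $\hat w_{0,2}$ are distinct and have the same domain. So some state has two distinct values $c,d$ at level $0$. Call a state *good* if both $c$ and $d$ occur at level $0$. All moves preserve goodness.

Put $\Lambda_1=\{(c,d),(d,c)\}$ and $\Lambda_k=\Lambda_{k-1}\times\Lambda_{k-1}$ for $k>1$. A point $z\in Y$ has *label* $\lambda\in\Lambda_1$ if $(z\hat p_1,z\hat q_1)=\lambda$. For $k>1$, it has label $(\lambda',\lambda'')\in\Lambda_k$ if $z\hat p_k$ and $z\hat q_k$ are defined and have labels $\lambda'$ and $\lambda''$. Each point has at most one label in each $\Lambda_k$.

**Claim.** Let $1\le k\le n$ and $\lambda\in\Lambda_k$. From any good state one can reach a state in which the value of register $(k,1)$ has label $\lambda$, while all registers $(i,j)$ with $i\ge k$ and $j\ge2$ retain their values.

*Proof.* We use induction on $k$ and the 2-transitivity of $A_5$. For $k=1$, permute level $0$ to put $c,d$ into positions $2,3$ in the required order, and perform $\kappa$.

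For $k>1$, write $\lambda=(\lambda',\lambda'')$ and proceed as follows.

1. By induction, produce a value with label $\lambda'$ in register $(k-1,1)$.
2. Permute level $k-1$ to move this value to register $(k-1,2)$.
3. By induction, produce a value with label $\lambda''$ in register $(k-1,1)$. This preserves register $(k-1,2)$.
4. Permute level $k-1$ to put these two values into positions $2$ and $3$, and perform $\kappa$.

No step changes a register $(i,j)$ with $i\ge k$ and $j\ge2$. ∎

Every label in $\Lambda_n$ therefore occurs in $Y$, and so
$$|Y|\ge|\Lambda_n|=2^{2^{n-1}}.$$
This completes the proof of Theorem D. ∎
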